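\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}

\newcommand{\mF}{{\mathbb F}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\fg}{{\mathfrak g}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Complete curves and period domains]{Complete curves, Deligne-Lusztig varieties and period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G_0$ be an $\mF_q$-simple group of adjoint type, and let $G$ be its base change to an algebraic closure $\mF$ of $\mF_q$. Thus $G_0=\Res_{\mF_{q'}/\mF_q}(G_0')$, with $q'=q^t$ and $G_0'$ absolutely simple. We write $F$ for the Frobenius maps relative to $\mF_q$, and fix an $F$-stable maximal torus and Borel subgroup $T\subset B$. Let $W$ be the Weyl group and $\Delta$ the set of simple roots. The Frobenius defines an automorphism $\sigma$ of finite order of $X^\ast(T)$, by the rule $(\sigma\lambda)\circ F=q\lambda$. It preserves $\Delta$ and permutes cyclically the $t$ connected components of the Dynkin diagram. We denote by $O(\alpha)$ the $\sigma$-orbit of $\alpha\in\Delta$.

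We are concerned with two kinds of subvarieties of flag varieties. The {\it Deligne-Lusztig variety} of $w\in W$ is
$$X(w)=\{x\in G/B\mid \inv(x,Fx)=w\}\ ,$$
where $\inv$ is the relative position. It is non-empty and of dimension $\ell(w)$, cf. \cite{DL}, 1.4. One calls $w$ a {\it Coxeter element} if a reduced expression of $w$ involves exactly one simple reflection from each $\sigma$-orbit, and this one only once, cf. \cite{L}, 1.7.

Next, let $\N$ be a conjugacy class of cocharacters of $G$, with dominant representative $\nu\in X_\ast(T)$ and associated parabolic subgroup $P\supset B$. Put $X(\N)=G/P$. The cocharacter $\nu$ defines a grading $\fg=\bigoplus_j\fg(j)$ of $\fg={\rm Lie}(G)$, and a point $x=gP$ defines the filtration $\F^i_x=g\cdot\bigoplus_{j\geq i}\fg(j)$. For a subspace $V\subset\fg$ put
$$\deg_x V=\sum\nolimits_i i\cdot\dim\,(V\cap\F_x^i)/(V\cap\F_x^{i+1})\ .$$
Then $\deg_x\fg=0$, and $x$ is {\it semi-stable} if $\deg_xV\leq 0$ for all $F$-stable $V$. The semi-stable points form the {\it period domain} $X(\N)^{\rm ss}$, an open subset of $X(\N)$, cf. \cite{R}.

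An example of both kinds is the Drinfeld space $\Omega^n_{\mF_{q'}}$, obtained by removing from $\mP^{n-1}$ the hyperplanes defined over $\mF_{q'}$. Let us say that $(G_0,\N)$ is {\it of Drinfeld type} if $G_0'=\PGL_n$ and if, of the $t$ components of $\nu$, exactly one is non-trivial, this one being of the form $(a,b,\ldots,b)$ or $(a,\ldots,a,b)$ with $a>b$. The purpose of this note is to give an elementary proof of the following theorem of Orlik and Rapoport (\cite{OR}, Thm. 1.1; the absolutely simple case is the case $t=1$).

\begin{thm}\label{Theorem}
The varieties $X(w)$ and $X(\N)^{\rm ss}$ are universally homeomorphic if and only if $(G_0,\N)$ is of Drinfeld type and $w$ is a Coxeter element. When this holds, each of them is universally homeomorphic to $\Omega^n_{\mF_{q'}}$.
\end{thm}

The proof in \cite{OR} rests on $\ell$-adic cohomology. It combines a vanishing theorem for $X(w)$ of Digne, Michel and Rouquier \cite{DMR}, Orlik's computation \cite{O1} of the cohomology of period domains, and an estimate for $\dim G/P$ verified type by type. We shall instead tell the two kinds of varieties apart by asking whether they contain a complete curve. On one side the answer is known.

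\begin{prop}\label{PropI}
The variety $X(w)$ contains no complete curve.
\end{prop}

This is a weak form of Haastert's theorem that $X(w)$ is quasi-affine (\cite{H}, Satz 2.3). The proof, which goes back to \cite{DL}, 9.6, takes a few lines and is recalled below.

On the other side, write
$$\nu=\sum\nolimits_{\beta\in\Delta}c_\beta\,\beta^\vee\ .$$
As $\nu$ is dominant, all $c_\beta$ are $\geq 0$, cf. \cite{Bou}, VI, 1.10.

\begin{prop}\label{PropII}
Assume that there is a simple root $\alpha$ with
\begin{equation}\label{ineq}
0<\langle\alpha,\nu\rangle\leq\sum\nolimits_{\beta\in O(\alpha)}c_\beta\ .
\end{equation}
Then $X(\N)^{\rm ss}$ contains a projective line.
\end{prop}

The line is a general translate of the Schubert curve of $\alpha$. It remains to see that such a root almost always exists.

\begin{prop}\label{PropIII}
If $\nu\neq0$ and no simple root satisfies {\rm (\ref{ineq})}, then $(G_0,\N)$ is of Drinfeld type.
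\end{prop}

The work closest to these two propositions is Orlik's paper \cite{O2} on fundamental groups. There the period domains whose complement has codimension one are listed, by means of Totaro's numerical criterion for semi-stability \cite{T} and a case-by-case study of root systems. The second inequality in (\ref{ineq}) is, up to the action of the longest element of $W$, the negation of the inequality examined in \cite{O2}, \S 3. One could also obtain Theorem \ref{Theorem} by combining the results of \cite{O2} with Haastert's theorem, although this is not done there. We need neither the numerical criterion nor the list. Proposition \ref{PropII} is proved directly from the definition of semi-stability, and Proposition \ref{PropIII} by one induction along the Dynkin diagram, without the classification of root systems. Split groups, twisted groups and restrictions of scalars are treated simultaneously.

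The three propositions are proved in \S\S 2--4, and the ``only if'' part of the theorem is deduced in \S 5. The converse is the familiar description of the Drinfeld space; for completeness it is included in \S 6.

\section{Proof of Proposition \ref{PropI}}

For $\lambda\in X^\ast(T)$ let $\cL_\lambda$ be the homogeneous line bundle on $G/B$ on whose fiber at the base point $B$ acts through $\lambda$. The pairs in relative position $w$ form the homogeneous space $G/(B\cap wBw^{-1})$. On it ${\rm pr}_1^\ast\cL_{w\lambda}\simeq{\rm pr}_2^\ast\cL_\lambda$, since both bundles belong to the character $w\lambda$ of the stabilizer. Pulling back by $x\mapsto(x,Fx)$, and using $F^\ast\cL_\lambda\simeq\cL_{\lambda\circ F}$, we see that $\cL_{q\sigma^{-1}\lambda-w\lambda}$ is trivial on $X(w)$ for every $\lambda$.

The automorphism $\sigma w$ of $X^\ast(T)$ permutes the roots, so it has finite order and $q$ is not among its eigenvalues. Hence $q\sigma^{-1}-w$ has finite cokernel, and every $\cL_\lambda$ has a positive power which is trivial on $X(w)$. In particular, some ample line bundle on $G/B$ is trivial on $X(w)$. But an ample line bundle has positive degree on every complete curve. \qed

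\section{Proof of Proposition \ref{PropII}}

Let $P_\alpha=B\cup Bs_\alpha B$. Since $\langle\alpha,\nu\rangle>0$, we have $P_\alpha\cap P=B$, so that $C=P_\alpha P/P$ is a projective line in $X(\N)$. There are only finitely many $F$-stable subspaces of $\fg$, and $G$ is irreducible. Therefore the following lemma yields an element $g\in G$ with $gC\subset X(\N)^{\rm ss}$, and the proposition follows.

\begin{lemma}
Assume {\rm (\ref{ineq})}, and let $V\subset\fg$ be an $F$-stable subspace. There is a non-empty open subset $U\subset G$ such that $\deg_xV\leq0$ for all $g\in U$ and all $x\in gC$.
\end{lemma}

\begin{proof}
We first note that every $\sigma$-invariant dominant weight $\lambda$ satisfies
\begin{equation}\label{positive}
\langle\lambda,s_\alpha\nu\rangle\geq0\ .
\end{equation}
Indeed, the numbers $n_\beta=\langle\lambda,\beta^\vee\rangle\geq 0$ are constant on $O(\alpha)$, whence
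$$\langle\lambda,s_\alpha\nu\rangle=\sum\nolimits_{\beta\in\Delta} n_\beta c_\beta-n_\alpha\langle\alpha,\nu\rangle\geq n_\alpha\Big(\sum\nolimits_{\beta\in O(\alpha)}c_\beta-\langle\alpha,\nu\rangle\Big)\geq0\ .$$

Let $d=\dim V$, let $v\in\bigwedge^d\fg$ be an $\mF_q$-rational generator of $\bigwedge^dV$, and let $E=\bigoplus_\mu E_\mu$ be the span of $Gv$, decomposed into weight spaces under $T$. Since $E$ is stable under $G$ and $F$, its set of weights is stable under $W$ and $\sigma$. Consider the $B$-stable subspace
$$E^+=\bigoplus\nolimits_{\langle\mu,\nu\rangle>0}E_\mu\ .$$
Taking a basis of $g^{-1}V$ adapted to the filtration defined by $\nu$, one sees that $\deg_{gP}V$ is the smallest $\nu$-weight occurring in $g^{-1}v$. Thus
\begin{equation}\label{pluecker}
\deg_{gP}V>0\iff g^{-1}v\in E^+\ .
\end{equation}

Now consider the weights of $E$ which are minimal for the usual partial order defined by the positive roots. They are antidominant, and they are permuted by $\sigma$. Applying (\ref{positive}) to the negative of their sum, we find a minimal weight $\mu_0$ with $\langle\mu_0,s_\alpha\nu\rangle\leq0$. Being antidominant, it also satisfies $\langle\mu_0,\nu\rangle\leq0$. These two inequalities say that the proper subspace
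$$E'=\bigoplus\nolimits_{\mu\neq\mu_0}E_\mu$$
of $E$ contains $s_\alpha E^+$ and $E^+$. Moreover $E'$ is $B$-stable, because $\mu_0$ is minimal. Consequently
$$P_\alpha E^+=E^+\cup Bs_\alpha E^+\subset E'\ .$$
Put $U=\{g\in G\mid g^{-1}v\notin E'\}$. This set is open, and it is non-empty because $Gv$ spans $E$. For $g\in U$ and $p\in P_\alpha$ we have $(gp)^{-1}v\notin E^+$, so $\deg_{gpP}V\leq0$ by (\ref{pluecker}).
\end{proof}

\section{Proof of Proposition \ref{PropIII}}

For distinct simple roots put $m_{\beta\gamma}=-\langle\beta,\gamma^\vee\rangle$. This integer is positive if $\beta$ and $\gamma$ are neighbors in the Dynkin diagram, and zero otherwise. The dominance of $\nu$ reads
\begin{equation}\label{dominant}
2c_\beta\geq\sum\nolimits_{\gamma\neq\beta}m_{\beta\gamma}c_\gamma\quad\text{ for all }\beta\in\Delta\ .
\end{equation}
In particular, on each connected component the $c_\beta$ are either all zero or all positive.

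\begin{lemma}\label{chain}
Let $\alpha\in\Delta$ be such that $\delta=\langle\alpha,\nu\rangle-c_\alpha$ is positive. Then the connected component of $\alpha$ is a chain $\alpha=\alpha_1,\ldots,\alpha_{n-1}$ of type $A_{n-1}$, for some $n\geq 2$, and
$$c_{\alpha_1}>c_{\alpha_2}>\cdots>c_{\alpha_{n-1}}\geq\delta\ .$$
\end{lemma}

\begin{proof}
Suppose we have found a chain $\alpha=\alpha_1,\ldots,\alpha_k$ with simple bonds, in which only $\alpha_k$ may have neighbors outside the chain, and such that the set $N_k$ of these neighbors satisfies
\begin{equation}\label{step}
c_{\alpha_k}\geq\delta+\sum\nolimits_{\beta\in N_k}m_{\alpha_k\beta}\,c_\beta\ .
\end{equation}
For $k=1$ this holds, with equality, by the definition of $\delta$. If $N_k$ is empty, we stop. Otherwise we insert into (\ref{step}) the bound $c_\beta\geq\frac12m_{\beta\alpha_k}c_{\alpha_k}$ given by (\ref{dominant}), and obtain
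$$\sum\nolimits_{\beta\in N_k}m_{\alpha_k\beta}\,m_{\beta\alpha_k}<2\ .$$
So $N_k$ consists of a single root $\alpha_{k+1}$, joined to $\alpha_k$ by a simple bond, and (\ref{step}) becomes $c_{\alpha_k}\geq\delta+c_{\alpha_{k+1}}$. Substituting this into (\ref{dominant}) for $\beta=\alpha_{k+1}$ gives (\ref{step}) for $k+1$. When the process stops, the chain is the whole component, and the asserted inequalities have been obtained along the way.
\end{proof}

We now prove the proposition. Let $\Delta_1$ be a component on which the smallest of the positive coefficients $c_\beta$ occurs. As $\nu$ is non-trivial on $\Delta_1$, there is a root $\alpha\in\Delta_1$ with $\langle\alpha,\nu\rangle>0$. Since (\ref{ineq}) fails for $\alpha$,
\begin{equation}\label{small}
\delta=\langle\alpha,\nu\rangle-c_\alpha>\sum\nolimits_{\beta\in O(\alpha)\setminus\{\alpha\}}c_\beta\geq0\ .
\end{equation}
By Lemma \ref{chain}, $\Delta_1$ is of type $A_{n-1}$ and $\alpha$ is an end vertex. Furthermore, $\alpha$ is the unique vertex of $\Delta_1$ with the largest coefficient. Hence it is the only root in $\Delta_1$ which is positive on $\nu$. This means that the corresponding component of $\nu$ is $(a,b,\ldots,b)$ or $(a,\ldots,a,b)$ with $a>b$.

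By the lemma and the choice of $\Delta_1$, every positive coefficient of $\nu$ is at least $\delta$. So (\ref{small}) forces $c_\beta=0$ for all $\beta\in O(\alpha)\setminus\{\alpha\}$. As $O(\alpha)$ meets every component, the other components of $\nu$ are trivial. It also follows that $O(\alpha)\cap\Delta_1=\{\alpha\}$. Thus $\sigma^t$ fixes an end of the chain $\Delta_1$, and therefore acts trivially on it. The quasi-split adjoint group $G_0'$ is then split, i.e., $G_0'=\PGL_n$. \qed

\section{Proof of Theorem \ref{Theorem}}

Assume that $X(w)$ and $X(\N)^{\rm ss}$ are universally homeomorphic. A universal homeomorphism of varieties is a finite morphism and a homeomorphism. So its source and target have the same dimension, and if one of them is connected, or contains a complete curve, then so does the other. In particular $X(w)$ is connected and $\ell(w)=\dim X(\N)$.

Connectedness implies that a reduced expression of $w$ involves every $\sigma$-orbit in $\Delta$. We recall the standard argument. If an orbit were missing, $w$ would lie in the Weyl group of a proper $F$-stable parabolic subgroup $Q\supset B$. The projection to $G/Q$ would then map $X(w)$ equivariantly to the finite set $(G/Q)^F$. This set has more than one element, and $G_0(\mF_q)$ acts transitively on it by Lang's theorem. So $X(w)$ would be disconnected.

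It follows that $\dim X(\N)=\ell(w)>0$, i.e., $\nu\neq0$. By Proposition \ref{PropI}, $X(\N)^{\rm ss}$ contains no complete curve. By Proposition \ref{PropII}, no simple root satisfies (\ref{ineq}). By Proposition \ref{PropIII}, $(G_0,\N)$ is of Drinfeld type. Hence $\ell(w)=\dim\mP^{n-1}=n-1$, which is the number of $\sigma$-orbits in $\Delta$. Each orbit therefore occurs exactly once in a reduced expression of $w$, and $w$ is a Coxeter element. The remaining assertions are contained in Proposition \ref{Drinfeld} below. \qed

\begin{rk}
The argument gives more: for $\nu\neq0$, either $(G_0,\N)$ is of Drinfeld type or $X(\N)^{\rm ss}$ contains a projective line. In the second case the period domain is not quasi-affine, and it admits no quasi-finite morphism to a Deligne-Lusztig variety of any reductive group over a finite subfield of $\mF$.
\end{rk}

\section{The Drinfeld space}

\begin{prop}\label{Drinfeld}
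Let $G_0'=\PGL_n$. If $w$ is a Coxeter element, then $X(w)$ is universally homeomorphic to $\Omega^n_{\mF_{q'}}$. If $(G_0,\N)$ is of Drinfeld type, then $X(\N)^{\rm ss}\simeq\Omega^n_{\mF_{q'}}$.
\end{prop}

\begin{proof}
For the first assertion we argue as in \cite{OR}, \S 4, using two classical facts. The varieties attached to any two Coxeter elements are universally homeomorphic (\cite{L}, Prop. 1.10), and the variety attached to $\PGL_n$ over $\mF_{q'}$ and $w_1=s_1\cdots s_{n-1}$ is $\Omega^n_{\mF_{q'}}$ (\cite{DL}, 2.2). So we may take $w=(w_1,1,\ldots,1)$. Number the factors of $G/B$ so that $F$ maps each to the next. Then $X(w)$ consists of the tuples $(x,Fx,\ldots,F^{t-1}x)$ with $\inv(x,F^tx)=w_1$, and the first projection identifies it with $\Omega^n_{\mF_{q'}}$.

The second assertion is also known, cf. \cite{R}, \cite{OR}; here is a direct verification. After renumbering the factors and applying, if necessary, the automorphism $g\mapsto{}^{\rm t}g^{-1}$, we may assume that the first component of $\nu$ is $(a,b,\ldots,b)$. A point of $X(\N)$ is then a line $L\subset\mF^n$. Let $\fg_1=\mathfrak{gl}_n/\mF$ be the first factor of $\fg$. We have $\F^1_L=\Hom(\mF^n/L,L)\subset\fg_1$, while $\F^0_L$ is the stabilizer of $L$ in $\fg$, and
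$$\deg_LV=(a-b)\big(\dim\,(V\cap\F_L^1)-\dim V/(V\cap\F^0_L)\big)\ .$$
This shows that $\deg_LV\leq\deg_L(V\cap\fg_1)$. Equality holds for $V=\bigoplus_{i=0}^{t-1}F^iV_1$, where $V_1\subset\fg_1$ is any $F^t$-stable subspace. So it suffices to test the $F^t$-stable subspaces of $\fg_1$, and we may assume $t=1$. We may also replace $\fg$ by $\mathfrak{gl}_n$, since the scalars have degree zero.

If $L$ lies in a rational hyperplane $H$, then $V=\Hom(\mF^n/H,H)$ is $F$-stable, lies in $\F^0_L$ and meets $\F^1_L$ in a line. Hence $L$ is not semi-stable.

If $L=\mF e$ lies in no rational hyperplane, then any $n$ consecutive terms of the sequence $(F^ie)_{i\in\mZ}$ form a basis of $\mF^n$. Let $V$ be $F$-stable and put $d=\dim\,(V\cap\F^1_L)$. An element $u\in V\cap\F^1_L$ kills $e$, so it is determined by the vectors $u(F^{-i}e)\in L$ for $1\leq i\leq n-1$. Therefore, for at least $d$ of these indices $i$, there is such an element $u$ with $u(F^{-i}e)\neq0$. Then $F^iuF^{-i}\in V$ maps $e$ to a non-zero multiple of $F^ie$. The evaluation map $V\to\mF^n/L$ at $e$ thus has rank at least $d$. Its kernel is $V\cap\F^0_L$, so $\deg_LV\leq0$ and $L$ is semi-stable.
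\end{proof}

\end{document}
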